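# A Griffiths phase of critical input representations in echo state networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The covariance spectrum of neural responses to complex stimuli has been reported to decay as a power of the rank, with an exponent α close to one. Simulations of echo state networks associate this value with the edge of chaos. Here we analyze the spectrum rigorously for an infinitely wide tanh reservoir driven by random inputs of fluctuating amplitude. For analog inputs, the ordered phase splits in two. If every input sequence is strictly stabilizing, then α > 1. If some sequences are chaotic, however rare, then α = 1 exactly, although the Lyapunov exponent is negative. In this second region, a Griffiths phase, the variance beyond the first $n$ principal components is $\exp[-(\kappa+o(1))\sqrt{\log n}\,]$. We give κ in closed form and show that it vanishes at the edge of chaos. For inputs from a finite alphabet, we obtain an exact formula for α near the edge and show that α − 1 vanishes quadratically with the Lyapunov exponent.

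## 1. Introduction

A neural code has to distinguish many stimuli while responding similarly to similar ones. The criticality hypothesis proposes that networks balance these demands by operating near a transition between order and chaos [1, 2].

Stringer *et al.* [3] gave this balance a spectral form. They showed that the covariance eigenvalues of a smooth code for $d$-dimensional stimuli must decay faster than $n^{-1-2/d}$. In mouse visual cortex they measured exponents close to this limit, and thus close to one for natural images (see [4] for a reanalysis).

Morales and Muñoz [5] asked which dynamics produces such spectra. They fed images, column by column, into an echo state network (ESN). The fitted exponent approached one where the maximum Lyapunov exponent (MLE) approached zero. Roig, Muñoz and Morales [6] recently reported further numerical evidence linking the smoothness limit to marginal stability.

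On the theoretical side, Bauer *et al.* [7] used dynamical mean-field theory to relate chaos to rough kernels and power-law spectra. Random-matrix methods describe linear networks driven by independent noise in every unit [8, 9], and have been extended to nonlinear ones [10]. To our knowledge, the decay exponent has not been determined for a nonlinear reservoir driven by a finite-dimensional stream of fluctuating amplitude, as in [5].

We therefore ask three questions. Can the exponent be calculated? Does α = 1 require the edge of chaos? If not, which feature of the spectrum does detect the edge? We show that the answers depend on rare episodes of weak input, during which an ordered reservoir is temporarily chaotic. Rare regions and rare time intervals are known to spread critical behavior over extended *Griffiths phases* [11, 12], and we adopt that name.

Our proofs build on two earlier ideas. Liang and Tran-Bach [13] interpreted deep-network kernels as Galton–Watson processes; with fluctuating inputs, we obtain a branching process in a random environment [14]. We also adapt the large-deviation analysis of the area under a random-walk excursion [15, 16], including its linearly varying exponential tilt. The main new step is to show that this area controls the number of principal components, through matching upper and lower bounds.

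## 2. Materials and Methods

**Network.** We consider the ESN

$$\mathbf x(t)=\tanh\big(\varepsilon W^{in}\mathbf u(t)+W^{res}\mathbf x(t-1)\big),\qquad \mathbf x(t)\in\mathbb R^N,\quad \mathbf u(t)\in\mathbb R^L .$$

The weights are independent centered Gaussians, drawn once. They have variance $1$ in $W^{in}$ and $\rho^2/N$ in $W^{res}$, so ρ is the limiting spectral radius.

**Inputs.** The inputs form a stationary Markov chain whose marginal π has compact support $U$. The transition probabilities have a density with respect to π between $1/b$ and $b$, for some $b\ge1$. Independent inputs are the case $b=1$. Throughout, we assume that $\rho>1$ or $0\notin U$.

We call the input *analog of dimension* $d>0$ if

$$c\,r^d\le\pi(B(u,r))\le C r^d\qquad(u\in U,\ 0<r\le 1).$$

Uniform gray levels in $[0,1]^L$ are an example, with $d=L$. Here $d$ is the dimension of a single input; the input history is infinite dimensional.

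**Spectrum.** Start from $(1,\dots,1)$, run $T$ steps, and form $N^{-1}\mathbb E[\mathbf x\mathbf x^\top]$, averaging over inputs only. Let $N\to\infty$ and then $T\to\infty$. In the ordered phase, defined below, the eigenvalues converge to a deterministic sequence $\mu_1\ge\mu_2\ge\cdots$ (Appendix A). Define

$$R(n)=\sum_{k>n}\mu_k,\qquad \alpha=\liminf_{n\to\infty}\frac{-\log\mu_n}{\log n}.$$

The total variance is finite, so $\alpha\ge1$. Subtracting the mean activity is a rank-one change and affects none of our results.

**Lyapunov exponents.** Let $\phi=\tanh$, let $G$ be a standard Gaussian, and set

$$V(q)=\mathbb E\,\phi(\sqrt q\,G)^2,\qquad \chi(q)=\rho^2\,\mathbb E\,\phi'(\sqrt q\,G)^2 .$$

The function $V$ is strictly increasing and χ is strictly decreasing. From now on $t$ denotes the *lag* into the past, and $v_t=\varepsilon\mathbf u(-t)$. The preactivation variance is the stationary solution of

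$$q_t=|v_t|^2+\rho^2V(q_{t+1}).\tag{1}$$

Put $X_t=\log\chi(q_t)$ and $S_T=X_0+\dots+X_{T-1}$. The MLE of the infinite reservoir [17, 18] and its generalized Lyapunov function [19] are

$$\lambda=\tfrac12\,\mathbb E X_0,\qquad \Lambda(\theta)=\lim_{T\to\infty}\frac1T\log\mathbb E\,e^{\theta S_T}.$$

The *ordered phase* is the region $\lambda<0$.

Let $q_-$ be the positive solution of $q=\varepsilon^2\min_U|u|^2+\rho^2V(q)$. Since $q_t\ge q_-$, the largest exponent that any input sequence can produce is

$$\lambda_{\max}=\tfrac12\log\chi(q_-).$$

It is attained by repeating the weakest input. When $\lambda<0<\lambda_{\max}$, the function Λ has a unique positive zero $\theta_*$ (Lemma 1), and we define

$$J=-\int_0^{\theta_*}\Lambda(\theta)\,d\theta>0 .$$

## 3. Results

### 3.1 Exponent one throughout a phase

**Theorem 1.**

*(i) If $\lambda_{\max}<0$, then $\alpha>1$.*

*(ii) If $\lambda<0<\lambda_{\max}$ and the input is analog of dimension $d$, then*

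$$\lim_{n\to\infty}\frac{-\log R(n)}{\sqrt{\log n}}=\kappa,\qquad \kappa=\sqrt{\frac{8J}{d}} .\tag{2}$$

*In particular, $\mu_n=n^{-1+o(1)}$ and $\alpha=1$.*

For analog inputs, the transition to α = 1 therefore occurs at $\lambda_{\max}=0$. If $|u|$ is not constant on $U$, then $q_t>q_-$ with positive probability, so $\lambda<\lambda_{\max}$. The Griffiths phase of part (ii) then borders the whole edge of chaos.

This phase can be wide. Suppose that $0\in U$, as for uniform gray levels, and that $\rho>1$. The strict Gaussian Poincaré inequality gives $q_-\chi(q_-)>\rho^2V(q_-)=q_-$, so $\lambda_{\max}>0$. Hence **α = 1 at every ordered point with ρ > 1**. Since $q_t\ge|v_t|^2$, these points include the interval

$$1<\rho<\exp\Big(-\tfrac12\int\log\mathbb E\,\phi'(\varepsilon|u|G)^2\,\pi(du)\Big),$$

whose length diverges as $\varepsilon\to\infty$.

The mechanism can be described informally. The reservoir resolves the input at lag $t$ with a precision of about $e^{-S_t/2}$. A chaotic episode of duration $T$ thus produces about $\exp(\frac d2\sum_{t<T}S_t)$ distinguishable states. This number grows exponentially in $T^2$, whereas the probability of the episode decays only exponentially in $T$.

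The edge of chaos still has a spectral signature. Consider the finite-rank exponent $\alpha_n=1-\log R(n)/\log n$, which would tend to $a$ for a power law $n^{-a}$ with $a>1$. Equation (2) gives

$$\alpha_n=1+\frac{\kappa+o(1)}{\sqrt{\log n}} .$$

By Lemma 1, $J\le|\lambda|\theta_*^2$, and $\theta_*$ is locally bounded where $\lambda_{\max}>0$. Consequently, $\kappa=O(|\lambda|^{1/2})\to0$ at the edge. For a finite rank, the leading deviation from one is positive in the Griffiths phase and vanishes as the MLE approaches zero.

### 3.2 Exact exponent for quantized inputs

A finite alphabet allows only exponentially many histories of a given length. In this case α itself detects the edge.

**Theorem 2.** *Let the inputs be independent and uniform on $m\ge2$ vectors, no two of which are opposite. Suppose that $\lambda<0<\lambda_{\max}$. Let $\theta_0>0$ minimize Λ, and put $\Delta=1+\Lambda(\theta_0)/\log m$. If $\theta_0\le\Delta$, then $\mu_n=n^{-\alpha+o(1)}$ with*

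$$\alpha=\frac1\Delta=\frac{\log m}{\log m+\min\Lambda}>1 .\tag{3}$$

*If the vectors do not all have the same norm, these conditions hold at every ordered point sufficiently close to a given point with $\lambda=0$. On approaching that point,*

$$\alpha-1\sim\frac{2\lambda^2}{\sigma^2\log m},\qquad \sigma^2=\Lambda''(0)>0 .\tag{4}$$

For this class of inputs, Theorem 2 proves the convergence α → 1 observed in [5] and determines its rate. Both theorems are proved in the appendices.

## 4. Discussion

The association between α ≈ 1 and the edge of chaos [5, 6] takes two different forms in the infinite reservoir. For quantized inputs, the exponent tends to one at the edge, according to (4). For analog inputs, it equals one throughout a phase, and the distance to the edge appears in κ. An asymptotic exponent of one is therefore not sufficient evidence that a network is critical. It also occurs in networks that almost surely forget their initial state exponentially fast.

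The constants in (2) and (3) are determined by the scalar recursion (1). They can be evaluated without simulating a network or diagonalizing a covariance matrix.

Our results have several limitations. We use dense Gaussian weights and Markov inputs, whereas [5] used sparse uniform weights and natural images. We take $N\to\infty$ first and do not estimate the width needed to observe the asymptotic regime. The boundary $\lambda_{\max}=0$, the region $\lambda\ge0$, and classification accuracy are not treated.

## Appendix A: The infinite reservoir

The positive constants $C,c$ may depend on the model and on fixed auxiliary parameters, but never on $T$ or $n$.

**Variances.** Put $q_+=\rho^2+\varepsilon^2\max_U|u|^2$. Since $z\phi'(z)<\phi(z)$ for $z>0$, we have $0<qV'(q)<V(q)$. The maps $q\mapsto|v|^2+\rho^2V(q)$ therefore contract the metric $|\log q-\log q'|$ on $[q_-/2,2q_+]$, with a common ratio $\gamma<1$. For $v\in\varepsilon U$ they preserve $[q_-,q_+]$.

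It follows that (1) has a unique stationary solution in this interval and that $X_t$ is bounded. Any solution $\tilde q$ started in the interval at lag $T$ satisfies

$$|\tilde q_t-q_t|\le C\gamma^{T-t}.\tag{5}$$

Thus restarting the recursion changes any partial sum of the $X_t$ by at most $C$.

**States.** Let $H$ be a separable infinite-dimensional Hilbert space. Let $W$ be a linear isometry from $\mathbb R^L\oplus H$ to centered Gaussian variables. Identify the $L^2$ space that they generate with $H$, and define

$$\Gamma(y)=\phi(Wy),\qquad F_v(x)=\Gamma(v\oplus\rho x).$$

Inner products of states then obey the usual recurrent-kernel recursion [20].

The derivatives $D^k\Gamma(y)[a_1,\dots,a_k]=\phi^{(k)}(Wy)\prod_iWa_i$ have uniformly bounded operator norms for each $k$. Split $a$ into components perpendicular and parallel to $y$. Since $\phi'^2$ decreases with the absolute value of its argument, $\mathbb E[\phi'(|y|G)^2G^2]\le\mathbb E\,\phi'(|y|G)^2$. Hence

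$$\rho^2\|D\Gamma(y)\|^2\le\chi(|y|^2).\tag{6}$$

A perturbation perpendicular to $x$ attains this bound and remains perpendicular to the state. So λ is indeed the MLE.

Each $F_v$ with $v\in\varepsilon U$ preserves $\mathcal A=\{x:V(q_-)\le|x|^2\le1\}$. Any two points of $\mathcal A$ are joined within $\mathcal A$ by a path of bounded length. By (5) and (6), their images under $F_{v_0}\circ\cdots\circ F_{v_{T-1}}$ are at distance at most $Ce^{S_T/2}$.

Fix a unit vector $e$ and set $x^{(T)}=F_{v_0}\circ\cdots\circ F_{v_{T-1}}(e)$. If $\lambda<0$, these states converge almost surely to a state $x_0$, and

$$|x_0-x^{(T)}|^2\le C\min(1,e^{S_T}).\tag{7}$$

**Finite networks.** We use the following case of Yang's Master Theorem [21]. For a simple recurrent network with our Gaussian weights, a bounded activation and two fixed finite input sequences, $N^{-1}\mathbf x\cdot\mathbf x'$ converges almost surely to the value given by the kernel recursion. Here that value is $\langle x^{(T)},x'^{(T)}\rangle$.

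A covariance operator has the same nonzero eigenvalues as the integral operator of its Gram kernel. Our kernels are bounded by one. Dominated convergence therefore gives Hilbert–Schmidt convergence in probability, and hence convergence of each eigenvalue. Equation (7) then gives the limit $T\to\infty$. The $\mu_n$ are the eigenvalues of $\mathbb E[x_0\otimes x_0]$, and

$$R(n)=\min_{\dim E\le n}\mathbb E\,\mathrm{dist}(x_0,E)^2 .\tag{8}$$

We will pass from $R$ to individual eigenvalues using

$$\mu_{2n}\le R(n)/n,\qquad \mu_n\ge\big(R(n)-R(n')\big)/n'\quad(n'>n).\tag{9}$$

## Appendix B: Fluctuations of the Lyapunov exponent

**Lemma 1.** *The limit Λ exists and is convex and Lipschitz. For θ in a bounded range,*

$$|\log\mathbb E e^{\theta S_T}-T\Lambda(\theta)|\le C .$$

*For any sequence $\theta_t$ in that range with total variation $B$,*

$$\Big|\log\mathbb E\exp\sum_{t<T}\theta_tX_t-\sum_{t<T}\Lambda(\theta_t)\Big|\le C(1+B)\sqrt T .\tag{10}$$

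*Moreover, $\Lambda(\theta)\ge2\lambda\theta$. If $\lambda<0$, then $\Lambda(\theta)<0$ for small $\theta>0$. If $\lambda_{\max}>0$, then $\Lambda(\theta)\ge c\theta-C$ for $\theta\ge0$, with constants locally uniform in $(\rho,\varepsilon)$.*

*Proof.* By (5), the sum of $X_t$ over a block of lags is within $C$ of a function of the inputs in that block. The joint law of $k$ consecutive input blocks has density in $[b^{-k},b^k]$ with respect to the product of their laws. Hence $\log\mathbb Ee^{\theta S_T}$ is additive in $T$ up to a bounded error. Fekete's lemma gives the limit and the first estimate. Convexity and the Lipschitz property pass to the limit.

For (10), use blocks of length about $\sqrt T$. Freezing $\theta_t$ on each block costs $CB\sqrt T$ in total. Factorizing and applying the first estimate cost $C$ per block.

Jensen's inequality gives $\Lambda(\theta)\ge2\lambda\theta$. By the ergodic theorem, $\log\mathbb Ee^{KS_T/T}\to2\lambda K$ for fixed $K$. Therefore $T\Lambda(K/T)\le2\lambda K+C+o(1)$, which is negative for large $K$ if $\lambda<0$. Convexity gives negativity on $(0,K/T]$.

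Finally, suppose $\chi(q_-)>1$. With probability at least $e^{-CT}$, all $T$ inputs lie in a fixed small neighborhood of a weakest input. On this event, (5) and continuity give $S_T\ge cT-C$. The same neighborhood works for nearby parameters. ∎

If $\lambda<0$, we can use $\min(1,e^{S})\le e^{\theta S}$ with small $\theta>0$ in (7) to obtain

$$\mathbb E|x_0-x^{(T)}|^2\le Ce^{-c_0T},\qquad c_0>0.\tag{11}$$

The next lemma bounds the probability of a chaotic episode from below.

**Lemma 2.** *Let $\theta_1<\theta_2$ satisfy $\Lambda(\theta_1)=\Lambda(\theta_2)=\Lambda_0$. Put*

$$\Theta=\theta_2-\theta_1,\qquad I=\int_{\theta_1}^{\theta_2}(\Lambda_0-\Lambda(\theta))\,d\theta,\qquad f(s)=\frac{\Lambda_0-\Lambda(\theta_2-\Theta s)}{\Theta}.$$

*Then $f\ge0$ on $[0,1]$. For a suitable $C_1$ and large $T$, the event*

$$\mathcal E_T=\{|S_t-Tf(t/T)|\le C_1T^{3/4}\text{ for all }t\le T\}$$

*has probability at least $\exp[T(\Lambda_0-2I/\Theta)-CT^{3/4}]$.*

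*Proof.* Convexity gives $f\ge0$. Set $\vartheta_t=\theta_2-\Theta(t+1)/T$, and let $Q$ have density proportional to $\exp\sum_{t<T}\vartheta_tX_t$. By (10), the normalizing constant is $\exp[T(\Lambda_0-I/\Theta)+O(\sqrt T)]$.

Applying (10) again, uniformly for $t\le T$ and $|h|\le1$,

$$\log\mathbb E_Qe^{hS_t}=\frac T\Theta\int_{\theta_2-\Theta t/T}^{\theta_2}[\Lambda(\theta+h)-\Lambda(\theta)]\,d\theta+O(\sqrt T)=hTf(t/T)+O(Th^2+\sqrt T).$$

The last step uses only that Λ is Lipschitz. Chernoff's bound with $h=\pm T^{-1/4}$ and a union bound give $Q(\mathcal E_T)\ge\frac12$.

We have $f(1)=0$ and $\int_0^1f=I/\Theta^2$. Thus, on $\mathcal E_T$,

$$\sum_{t<T}\vartheta_tX_t=\theta_1S_T+\frac\Theta T\sum_{t<T}S_t=\frac{IT}\Theta+O(T^{3/4}).$$

Undoing the change of measure proves the claim. ∎

For the converse bound, define

$$Y_t=S_t-\min_{s\le t}S_s,\qquad A_T=\sum_{t\le T}Y_t .$$

Note that $Y_{t+1}=\max(Y_t+X_t,0)$.

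**Lemma 3.** *If $\lambda<0<\lambda_{\max}$ and $\xi>0$, then*

$$\mathbb P(A_T>\xi T^2)\le\exp[-2\sqrt{J\xi}\,T+o(T)].$$

*Proof.* Fix a small $\eta>0$. Decompose $\{t\le T:Y_t>0\}$ into maximal intervals $(s,s+\ell]$. Those with $\ell<\eta T$ contribute at most $C\eta T^2$ to $A_T$. There are at most $1/\eta$ others, so their positions have polynomially many possibilities in $T$.

Fix one possibility, $(s_j,s_j+\ell_j]$, and define

$$B_j=\sum_{i=0}^{\ell_j-1}(\ell_j-i)X_{s_j+i},\qquad \Xi=\sum_j\Big(\frac{\theta_*B_j}{\ell_j}+\frac{J\ell_j}{\theta_*}\Big).$$

On each interval, the coefficients of the $X_t$ in Ξ decrease linearly from $\theta_*$ towards zero. Their Λ-values sum to $-J\ell_j/\theta_*+O(1)$. Thus (10) gives $\log\mathbb Ee^\Xi=O(\sqrt T/\eta)$.

When these are the actual long intervals, $B_j\ge0$ is the area over interval $j$. If also $A_T>\xi T^2$, the arithmetic–geometric mean inequality gives

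$$\Xi\ge2\sum_j\sqrt{JB_j}\ge2T\sqrt{J(\xi-C\eta)} .$$

Apply Markov's inequality, sum over the possibilities, and let $\eta\to0$. ∎

## Appendix C: The kernel as a branching process

Let $x_t$ be the stationary state at lag $t$, and use primes for a second input history. Consider the normalized kernel

$$K_t=\frac{v_t\cdot v'_t+\rho^2\langle x_{t+1},x'_{t+1}\rangle}{\sqrt{q_tq'_t}} .$$

Let $R_K$ be the eigenvalue tail of $K_0$. Its feature vector is $(v_0\oplus\rho x_1)/\sqrt{q_0}$, so (8) and stationarity give

$$q_-R_K(n+L)\le\rho^2R(n)\le q_+R_K(n).\tag{12}$$

It therefore suffices to bound $R_K$.

Let $a_k(q)$ be the coefficients of $\phi(\sqrt q\,G)$ in the orthonormal Hermite basis. We have $a_0=0$. Define the unit vector

$$\psi_t=q_t^{-1/2}\big(v_t,\ \rho a_1(q_{t+1}),\ \rho a_2(q_{t+1}),\dots\big)\in\mathbb R^L\oplus\ell^2 .$$

Write $\psi_t(0)\in\mathbb R^L,\psi_t(1),\dots$ for its components, and put $p_t(k)=\psi_t(k)\cdot\psi'_t(k)$. Then $\sum_k|p_t(k)|\le1$. Mehler's formula gives $K_t=\sum_{k\ge0}p_t(k)K_{t+1}^k$. Iterating from $z_0=1$,

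$$K_0=\sum_{z_1,\dots,z_T}\Big(\prod_{t<T}P_t(z_t,z_{t+1})\Big)K_T^{z_T},\tag{13}$$

where

$$P_t(z,\hat z)=\sum_{k_1+\dots+k_z=\hat z}\ \prod_{i=1}^zp_t(k_i),\qquad P_t(0,\hat z)=\mathbf 1_{\hat z=0}.$$

Every term in (13) is a positive semidefinite kernel. When the histories coincide, $K_T=1$. The terms are then the path probabilities of a branching process $Z_t$, with $Z_0=1$ and offspring law $|\psi_t(k)|^2$ in generation $t$.

Gaussian integration by parts gives

$$\sum_kk(k-1)\cdots(k-j+1)\,a_k(q)^2=q^j\,\mathbb E\,\phi^{(j)}(\sqrt q\,G)^2 .$$

For $j=1$, this shows that the mean offspring number is $\chi(q_{t+1})q_{t+1}/q_t$. The ratios telescope, so

$$ce^{S_t}\le\mathbb E[Z_t\mid v]\le Ce^{S_t}.\tag{14}$$

Since tanh is bounded on $|\operatorname{Im}z|\le1$, Cauchy's estimate bounds the $j$th factorial moment by $C^j(j!)^2$. Hence $|\psi_t(k)|^2\le(Cj^2/k)^j$ for $1\le j\le k/2$. Choosing $j$ to be a small multiple of $\sqrt k$ gives, uniformly in the history,

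$$\sum_k|\psi_t(k)|^2e^{c\sqrt k}\le C.\tag{15}$$

We now select the paths on which the population stays large. With the notation of Lemma 2, put

$$\zeta_t=\exp[Tf(t/T)-C_2T^{3/4}].$$

Choose $C_2$ so that $\zeta_t\le\frac12\mathbb E[Z_t\mid v]$ on $\mathcal E_T$. Let $K_*$ be the sum of the terms in (13) with $z_t\ge\zeta_t$ for all $t<T$. Both $K_*$ and $K_0-K_*$ are positive semidefinite.

**Lemma 4.** *For $v\in\mathcal E_T$, we have $K_*(v,v)\ge e^{-CT^{3/4}}$. For any two histories,*

$$K_*(v,v')^2\le\prod_{t<T}e^{-\zeta_tg_t^2},\qquad g_t=\min_\pm|\psi_t(0)\pm\psi'_t(0)|.\tag{16}$$

*Proof.* Condition on $v\in\mathcal E_T$. The process $M_t=Z_t/\mathbb EZ_t$ is a martingale. By (14) and (15),

$$\mathbb EM_T^2\le1+C\sum_{t<T}e^{-S_t}\le e^{CT^{3/4}} .$$

Stopping when $M_t$ first falls to $\frac12$ or below gives $\mathbb E[M_T;\min_{t\le T}M_t>\frac12]\ge\frac12$. By Cauchy–Schwarz, this event has probability at least $1/(4\mathbb EM_T^2)$. On it, $Z_t\ge\zeta_t$ for all $t<T$, which proves the first claim.

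For the second, use $|p_t(k)|\le\frac12(|\psi_t(k)|^2+|\psi'_t(k)|^2)$. For $k=0$, the difference between the two sides is exactly $g_t^2/2$. Hence $\sum_k|p_t(k)|\le1-g_t^2/2$, and

$$\sum_{\hat z}|P_t(z,\hat z)|\le e^{-zg_t^2/2}.$$

Sum (13) one generation at a time, using $z_t\ge\zeta_t$ and $|K_T|\le1$. ∎

Given $v$ and $(v'_s)_{s>t}$, the vector $\psi'_t(0)$ is the image of $v'_t$ under

$$w\mapsto\frac{w}{\sqrt{|w|^2+\rho^2V(q'_{t+1})}} .\tag{17}$$

This map is odd and uniformly bi-Lipschitz on bounded sets. We will also use that, for any positive semidefinite kernel $\tilde K$,

$$R_{\tilde K}(n)\ge\operatorname{tr}\tilde K-\sqrt n\,\|\tilde K\|_{HS}.\tag{18}$$

## Appendix D: Proof of Theorem 1(ii)

**Lower bound on $R$.** Take $\theta_1=0$ and $\theta_2=\theta_*$, so that $I=J$. Lemmas 2 and 4 give

$$\operatorname{tr}K_*\ge\exp[-2JT/\theta_*-CT^{3/4}].$$

Let $v,v'$ be independent. Given $v$ and $(v'_s)_{s>t}$, the law of $v'_t$ is at most $b$ times its marginal. By (17) and the dimension assumption, the conditional probability of $g_t\le r$ is at most $Cr^d$. The conditional expectation of $e^{-\zeta_tg_t^2}$ is therefore at most $C\zeta_t^{-d/2}$.

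Integrate (16) over $v'_0,v'_1,\dots$ in that order. Since $\int_0^1f=J/\theta_*^2$,

$$\|K_*\|_{HS}^2\le C^T\prod_{t<T}\zeta_t^{-d/2}\le\exp\Big[-\frac{dJT^2}{2\theta_*^2}+CT^{7/4}\Big].$$

By (18), $R_K(n)\ge\frac12\operatorname{tr}K_*$ whenever $\log n\le dJT^2/(2\theta_*^2)-C'T^{7/4}$. The smallest such $T$ is asymptotic to $\theta_*\sqrt{2\log n/(dJ)}$. With (12), this gives

$$\log R(n)\ge-(\kappa+o(1))\sqrt{\log n}.$$

**Upper bound on $R$.** We approximate $x^{(T)}$ by piecewise polynomials. Fix $\xi>0$ with $2\sqrt{J\xi}<c_0$, where $c_0$ comes from (11). Fix $\eta>0$ and an integer $D$ with $2\eta D>c_0$. Put $\delta=e^{-\eta T}$.

Call a history *good* if $A_T\le\xi T^2$, and call $(\lceil Y_t\rceil)_{t<T}$ its *type*. The increments of $Y_t$ are bounded, so there are at most $C^T$ types.

For each type, cover $\varepsilon U$ at lag $t$ by sets of diameter at most $\delta e^{-\lceil Y_t\rceil/2}$. The dimension assumption gives covers by $Cr^{-d}$ sets of diameter $r$. The number of pairs consisting of a good type and a product cell is thus at most

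$$\exp[(d\xi/2+d\eta)T^2+O(T)].$$

For each pair that contains a good history, choose one such history $v^*$. Let $E$ be the span of all partial derivatives of $x^{(T)}$ of order less than $D$, evaluated at all the chosen histories. Each history contributes at most $(LT+1)^D$ vectors, so

$$\log\dim E\le(d\xi/2+d\eta+o(1))T^2 .\tag{19}$$

Let $v$ belong to the same pair as $v^*$. Put $w_t=e^{-Y_t/2}$, with $X_t$ and $Y_t$ evaluated at $v^*$. Then

$$|v_t-v^*_t|\le\delta w_t,\qquad e^{X_t/2}w_{t+1}\le w_t\le1,\qquad w_{t+1}\le Cw_t .$$

Run the reservoir from $e$ at lag $T$ with inputs $v^*+s(v-v^*)$, $0\le s\le1$. Let $b_{t,k}$ be the supremum over $s$ of the norm of the $k$th $s$-derivative of the state at lag $t$. Note that $b_{T,k}=0$.

By the contraction of variances, the value of $\log\chi$ along this segment is $X_t+O(\delta+\gamma^{T-t})$. These errors have a bounded sum over $t<T$. The chain rule and (6) give

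$$b_{t,k}\le e^{X_t/2+C(\delta+\gamma^{T-t})}\,b_{t+1,k}+C\delta w_t\mathbf 1_{k=1}+C_k\sum_{\substack{k_1+\dots+k_j=k\\ j\ge2,\ k_i\ge1}}\ \prod_{i=1}^j\big(b_{t+1,k_i}+\delta w_t\mathbf 1_{k_i=1}\big).$$

We claim that $b_{t,k}\le C_kT^{2k-1}\delta^kw_t$. By induction on $k$, the last two terms are at most $C_kT^{2k-2}\delta^kw_t$. Divide the recursion by $w_t$ and sum over at most $T$ lags to obtain the claim.

Taylor's theorem now gives $\mathrm{dist}(x^{(T)},E)\le CT^{2D}\delta^D$ for every good history. Combining (8), (11) and Lemma 3,

$$R(\dim E)\le Ce^{-c_0T}+2\,\mathbb P(A_T>\xi T^2)+CT^{4D}\delta^{2D}\le\exp[-2\sqrt{J\xi}\,T+o(T)].$$

By (19) and the monotonicity of $R$,

$$\limsup_{n\to\infty}\frac{\log R(n)}{\sqrt{\log n}}\le-\frac{2\sqrt{J\xi}}{\sqrt{d\xi/2+d\eta}} .$$

Letting $\eta\to0$ proves (2).

Finally, for fixed $\eta>0$, equation (2) implies $R(\lceil n^{1+\eta}\rceil)\le R(n)/2$ for large $n$. Then (9) gives $\mu_n=n^{-1+o(1)}$. ∎

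## Appendix E: Proof of Theorem 1(i)

Here $\bar\chi=\chi(q_-)<1$. By (14), the branching process dies out, and (13) becomes a sum over finite paths. We split this sum into kernels of controlled rank.

**Decomposition.** The unit vector $\psi_t$ is a Lipschitz function ψ of $(v_t,q_{t+1})$, which ranges over a compact subset of $\mathbb R^{L+1}$. Hence $\psi^{\otimes z}$ is $Cz$-Lipschitz. Grade the tensor product by $k_1+\dots+k_z$. Then $P_t(z,\hat z)$ is the Gram kernel of the component of grade $\hat z$.

For each $z\ge1$, choose nested nets of mesh $2^{-j}/z$, $j\ge0$, with at most $(Cz2^j)^{L+1}$ points. Let $E_{z,\hat z,j}$ be the span of the grade-$\hat z$ components of $\psi^{\otimes z}$ at the points of net $j$. The distance from $\psi^{\otimes z}$ to $\bigoplus_{\hat z}E_{z,\hat z,j}$ is at most $C2^{-j}$.

Projecting on the orthogonal increments of these spaces gives

$$P_t(z,\hat z)=\sum_{j\ge0}P_t(z,\hat z,j).$$

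Each summand is positive semidefinite and has rank at most $(Cz2^j)^{L+1}$. On the diagonal, $\sum_{\hat z}P_t(z,\hat z,j)\le C4^{-j}$. We regard $j$ as a random mark $j_t$ attached to each living generation.

Thus $K_0=\sum_\omega K_\omega$, summed over finite marked paths ω, and $\operatorname{tr}K_\omega$ is the probability of ω. Define

$$|\omega|=\sum_{t:\,z_t\ge1}(\sqrt{z_t}+j_t).$$

The rank of $K_\omega$ is at most $e^{C|\omega|}$. For large $C$, we have $\sum_{z\ge1,j\ge0}e^{-C(\sqrt z+j)}\le\frac12$. Hence at most $e^{Cr}$ paths have $|\omega|\le r$. Keeping just these paths gives

$$R_K(\lceil e^{Cr}\rceil)\le\mathbb P(|\omega|>r).\tag{20}$$

**Exponential moment of $|\omega|$.** Condition on the inputs and on $Z_t=z\ge1$. We can write $Z_{t+1}q_t/q_{t+1}=\sum_{i=1}^zN_i$, with independent $N_i\ge0$. Their means are at most $\bar\chi$, and $\mathbb Ee^{c\sqrt{N_i}}\le C$ by (15).

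Put $h(y)=\min\{y/(2\sqrt z),\sqrt y\}$. Use the tangent bound for the square root on the sum of terms $N_i\le4z$, and subadditivity on the rest. This gives

$$\Big(\sum_iN_i\Big)^{1/2}\le\frac{\sqrt z}2+\sum_ih(N_i).$$

Since $h(y)^2e^{sh(y)}\le y^2e^{s\sqrt y}/(4z)$, for small $s>0$ we have

$$\mathbb Ee^{sh(N_i)}\le1+\frac{s\bar\chi}{2\sqrt z}+\frac{Cs^2}z .$$

With $\beta=(1-\bar\chi)/4$ and $s$ small enough, uniformly in $z$, it follows that

$$\mathbb E\exp\Big[s\Big(\sum_iN_i\Big)^{1/2}\Big]\le\exp\Big[\frac{1+\bar\chi}2s\sqrt z+Cs^2\Big]\le e^{(1-\beta)s\sqrt z}.$$

Set $\Psi_t=\sqrt{Z_t/q_t}$. For a fixed small $s$, the last estimate yields $\mathbb Ee^{2s\Psi_{t+1}}\le e^{2(1-\beta)s\Psi_t}$. Also $\mathbb Ee^{j_t}\le C$, so $\mathbb Ee^{2\nu j_t}\le e^{C\nu}$ for $0<\nu\le\frac12$. By Cauchy–Schwarz,

$$\mathbb E\exp[s\Psi_{t+1}+\nu(\sqrt z+j_t)]\le\exp[(1-\beta)s\Psi_t+\nu\sqrt z+C\nu]\le e^{s\Psi_t}.$$

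The last inequality holds for a fixed small ν, because $z\ge1$ and $\Psi_t\ge\sqrt{z/q_+}$. Iterating and applying Fatou's lemma gives $\mathbb Ee^{\nu|\omega|}\le e^{s/\sqrt{q_-}}$.

Equations (20) and (12) now give $R(n)\le Cn^{-c}$. By (9), $\mu_n\le Cn^{-1-c}$. ∎

## Appendix F: Proof of Theorem 2

**Upper bound.** Fix $p\in(\Delta,1)$. The increment $x^{(T)}-x^{(T-1)}$ is a vector $y_w$ that depends only on the word $w=(v_0,\dots,v_{T-1})$. By (7), $|y_w|^2\le C\min(1,e^{S_T})$. Since $\theta_0\le p$, Lemma 1 gives

$$D_T:=\sum_w\big(m^{-T}|y_w|^2\big)^p\le Cm^{T(1-p)}\,\mathbb Ee^{\theta_0S_T}\le Cm^{-T(p-\Delta)} .$$

For $\tau>0$, span $e$ and all vectors $y_w$, of any length $T$, with $m^{-T}|y_w|^2>\tau$. This space has dimension at most $1+C\tau^{-p}$. The discarded increments have total $L^2$ norm at most

$$\sum_T(\tau^{1-p}D_T)^{1/2}\le C\tau^{(1-p)/2}.$$

Hence $R(n)\le Cn^{1-1/p}$ for every $p\in(\Delta,1)$.

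**Lower bound.** Fix a small $\eta>0$ and apply Lemma 2 with $\Lambda_0=\min\Lambda+\eta$. Then $f>0$ on $(0,1)$ and $I/\Theta\le\eta$. Therefore

$$\mathbb P(\mathcal E_T)\ge\exp[T(\min\Lambda-\eta)-o(T)].$$

Let $\tilde K$ be the compression of $K_*$ to histories in $\mathcal E_T$. Its eigenvalues are bounded by those of $K_0$. By Lemma 4, $\operatorname{tr}\tilde K\ge\mathbb P(\mathcal E_T)e^{-o(T)}$.

No two symbols are opposite. By (17), given $v$ and $(v'_s)_{s>t}$, at most one choice of $v'_t$ has $g_t<c$. The conditional expectation of $e^{-\zeta_tg_t^2}$ is therefore at most $1/m+e^{-c^2\zeta_t}$. All but $o(T)$ of the $\zeta_t$ exceed $T$, so

$$\|\tilde K\|_{HS}^2\le\mathbb P(\mathcal E_T)\,m^{-T}e^{o(T)} .$$

By (18), for large $T$,

$$R_K(n)\ge e^{T(\min\Lambda-2\eta)}\qquad\text{whenever}\qquad\log n\le T(\Delta\log m-2\eta).$$

Let $\eta\to0$ and use $\min\Lambda=(\Delta-1)\log m$. Together with (12) and the upper bound, this gives $R(n)=n^{1-1/\Delta+o(1)}$. Equation (9), with $n'=\lceil n^{1+\eta}\rceil$ and η arbitrarily small, yields (3).

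**Approach to the edge.** We use two standard facts about a full shift on finitely many symbols [22, Chapter 4]. The pressure is analytic on each space of Hölder potentials. Its second derivative in a given direction is positive unless that direction is cohomologous to a constant.

By (5), $X_0$ is a Hölder potential, and $\Lambda(\theta)+\log m$ is the pressure of $\theta X_0$. The potential is continuous in $(\rho,\varepsilon)$ in the supremum norm and locally bounded in a Hölder norm. It is therefore continuous in a weaker Hölder norm.

Constant sequences of different amplitudes give different values of $X_0$, so $X_0$ is not cohomologous to a constant. Thus, locally uniformly in the parameters,

$$\Lambda(\theta)=2\lambda\theta+\tfrac12\sigma^2\theta^2+O(\theta^3),$$

with $\sigma^2$ positive and continuous. As $\lambda\uparrow0$, convexity gives $\theta_0\to0$ and $\min\Lambda\sim-2\lambda^2/\sigma^2$. Hence $\Delta\to1$, and $\theta_0\le\Delta$ eventually. Also $\lambda_{\max}>0$ near the edge, because the amplitudes differ. Substitution in (3) proves (4). ∎
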